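\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\ket}[1]{\left| #1 \right\rangle}
\newcommand{\bra}[1]{\left\langle #1 \right|}

\begin{document}

\title{Concurrent Quantum Computation with Two-Particle Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum oracle stores a function in the phases of the $2^n$ basis states of $n$ two-level particles. If interactions among up to $n$ particles are available, one evolution under a static Hamiltonian produces these phases exactly, in a time independent of $n$. Earlier static schemes with two-particle interactions of bounded strength give up either the constant time or the exactness. We show that both can be kept. For any $0<\tau\le1$, every phase oracle is produced with zero error by one evolution of duration $\tau$, under a static Hamiltonian whose terms act on at most two qubits and have norm at most one. The number of ancillary qubits is $2^{n/2}$ times a polynomial in $n/\tau$, and the factor $2^{n/2}$ is necessary. An arbitrary unitary takes $2^n$ times such a polynomial, and this factor is also necessary. An array of $s$ gates takes only a polynomial in $s/\tau$. Thus the functions in Grover's and Shor's algorithms and the quantum Fourier transform need polynomially many couplings. The polynomials have high degree, so the result concerns what is possible in principle.
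\end{abstract}

\maketitle

A quantum algorithm usually receives its problem through an oracle,
\begin{equation}
 U_\theta:\ket{x}\rightarrow e^{i\theta(x)}\ket{x},\qquad x\in\{0,1\}^n,
 \label{eq:oracle}
\end{equation}
where $\theta=\pi f$ for a Boolean function $f$. Yamaguchi, Master and Yamamoto \cite{YMY} showed that $U_\theta$ can be constructed concurrently, that is, exactly and by one evolution of constant duration under a static Hamiltonian. Their Hamiltonian has $2^n-1$ terms, which couple up to $n$ particles, and they left open where such interactions could be found. A different static construction is Feynman's computer \cite{Feynman}, in which a moving pointer applies gates one after another. Suitable couplings make it exact \cite{Peres,Christandl}, and Nagaj \cite{Nagaj} gave a version with two-qubit terms that needs no perturbation theory. With bounded couplings, these computers take a time that grows at least linearly with the number of gates. The gadgets of Cao and Nagaj \cite{CaoNagaj} amplify a local Hamiltonian by means of bounded two-qubit terms, and so can speed up such a computer. They leave an error $\epsilon$, and their number of ancillas diverges as $\epsilon\rightarrow0$. Static networks have also been designed for particular few-qubit gates \cite{Banchi,Innocenti}. Other fast constructions require the interactions to be switched during the computation \cite{Allcock,Yin,Nehoran,Cao}. The schemes are compared in Table~\ref{table:scaling}. We give a general construction that is static, exact, of constant duration, and limited to bounded two-qubit terms. To our knowledge it is the first with all four properties.

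The system consists of $n$ data qubits and $N$ ancillary qubits with the Hamiltonian ($\hbar=1$)
\begin{equation}
 {\cal H}=\sum_i h_i+\sum_{i<j}h_{ij},\qquad \|h_i\|\le1,\quad\|h_{ij}\|\le1,
 \label{eq:H}
\end{equation}
where each term acts on the qubits indicated. We say that ${\cal H}$ constructs a unitary $U$ in time $\tau$ if, for a fixed bit string $\eta$ and every state $\ket{\psi}$,
\begin{equation}
 e^{-i{\cal H}\tau}\ket{\psi}\ket{0\cdots0}=(U\ket{\psi})\ket{\eta}.
 \label{eq:goal}
\end{equation}
Our result is that, for every $0<\tau\le1$, such a Hamiltonian exists with
\begin{equation}
 N=\begin{cases}
 2^{n/2}\,{\rm poly}(n/\tau) & \text{for every oracle (\ref{eq:oracle}), with arbitrary real phases,}\\
 2^{n}\,{\rm poly}(n/\tau) & \text{for every $n$-qubit unitary,}\\
 {\rm poly}(s/\tau) & \text{for every array of $s$ one- and two-qubit gates.}
 \end{cases}
 \label{eq:result}
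\end{equation}
The array may use work qubits that it returns to $\ket0$. When $U^2=1$, as for every Boolean oracle, one can take $\eta=0\cdots0$. The factors $2^{n/2}$ and $2^n$ are necessary in the worst case. We first derive the construction and then apply it to each line of (\ref{eq:result}).

\medskip
\noindent{\it Pointer and clock.}
Consider a pointer with orthonormal sites $\ket a$, coupled to some qubits by
\begin{equation}
 {\cal H}_{\rm eff}=A\otimes1+\sum_a\ket a\bra a\otimes g_a+1\otimes{\cal H}_0 .
 \label{eq:Heff}
\end{equation}
Here $A$ is any Hermitian matrix, $g_a$ is a sum of Hermitian operators of norm at most one on distinct single qubits, and ${\cal H}_0$ has the form (\ref{eq:H}). Represent the site $a$ by $\nu_a$ qubits that share one excitation symmetrically, a standard way to strengthen hopping \cite{Guo}. With $\sigma^+=\ket1\bra0$ and $\hat n=\ket1\bra1$, the Hamiltonian
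\begin{equation}
 {\cal H}=\sum_{a,a',i,i'}\frac{A_{aa'}}{\sqrt{\nu_a\nu_{a'}}}\,\sigma^+_{ai}\sigma^-_{a'i'}
 +\sum_{a,i}\hat n_{ai}\,g_a+{\cal H}_0
 \label{eq:physical}
\end{equation}
leaves the span of these pointer states invariant and acts there as ${\cal H}_{\rm eff}$. It has the form (\ref{eq:H}) if $|A_{aa'}|\le\sqrt{\nu_a\nu_{a'}}$. A large $A$ therefore costs only additional qubits. This device does not strengthen the coupling of the pointer to a data qubit.

We shall find states $v_0,\ldots,v_M$, linear in $\psi$, such that
\begin{equation}
 {\cal H}_{\rm eff}v_j=b_{j-1}v_{j-1}+b_jv_{j+1},\qquad
 b_j=\frac{\pi}{2\tau}\sqrt{(j+1)(M-j)} .
 \label{eq:chain}
\end{equation}
We call $j$ the clock value. The $b_j$ are the matrix elements of $\pi/\tau$ times the $x$ component of a spin $M/2$. When $M$ is a multiple of four, evolution for time $\tau$ therefore takes $v_j$ to $v_{M-j}$ \cite{Peres,Christandl}. Let $q\ge5/\tau$ be an integer larger than a suitable absolute constant, and put $b=q^{26}$ and $M=4\lceil3b\tau/2\pi\rceil$. Then $b_j\le2b$ for all $j$. On the middle half of the clock, $M/4\le j\le3M/4$, we have
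\begin{equation}
 b\le b_j\le2b,\qquad |b_{j+1}^2-b_j^2|\le(\pi/2\tau)^2M\le qb .
 \label{eq:smooth}
\end{equation}
All nontrivial operations will be placed there.

The solution of (\ref{eq:chain}) is assembled from segments. A segment covers an interval of clock values and has its own pointer sites and its own terms in (\ref{eq:Heff}). It may also have its own memory qubits. Its contribution to ${\cal H}_0$ must vanish when this memory is empty, that is, in the state $\ket{0\cdots0}$. Its pointer space contains two orthogonal subspaces, the entrance and the exit, each a copy of a space that we call the register.

The segment implements $V$ on a subspace of states $\xi$ of the register and the data and work qubits if there are states $v_j$, linear in $\xi$, with the following properties. They obey (\ref{eq:chain}), with the terms outside the interval omitted. The first is $\xi$ in the entrance and the last is $V\xi$ in the exit, both with empty memory. The others have no component in the entrance or the exit.

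A bare hopping chain implements the identity. Two segments are joined in series by adding $b_j(u\otimes\ket{\rm entrance}\bra{\rm exit}+{\rm h.c.})$ to $A$, where $u$ is any unitary of the register. This supplies exactly the omitted terms of (\ref{eq:chain}) and applies $u$ between the segments. Segments on the same interval are joined in parallel by taking the direct sum of their pointer spaces. In both cases a segment has no effect while the pointer is elsewhere, because its memory is then empty.

\medskip
\noindent{\it Weak rotation.}
Let $g$ be an operator of the same kind as $g_a$, and restrict attention to states on which $g^2=r^2$. For a Hermitian register operator $\rho$ with $\rho^2=1$, put
\[
 V=e^{i\delta\rho g/r}=\cos\delta+i\sin\delta\,\rho g/r .
\]
The term $b_j(V\otimes\ket{\rm exit}\bra{\rm entrance}+{\rm h.c.})$ implements $V$ with two clock values. Its part containing $g$ is $(b_j\sin\delta/r)\,\Theta\otimes g$, where $\Theta=i\rho\otimes\ket{\rm exit}\bra{\rm entrance}+{\rm h.c.}$ has eigenvalues $\pm1$. Following Ref.~\cite{Nagaj}, we take eigenvectors of $\Theta$ as the sites. The term then has the form (\ref{eq:Heff}) if $|\delta|\le r/2b$. A rotation by an angle $\gamma$ thus takes $O(1+|\gamma|b/r)$ clock values. A Pauli operator on one data qubit has $r=1$ and $\gamma=\pi/2$, and would by itself use up a clock of constant duration. The next step removes this obstacle.

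\medskip
\noindent{\it Fast Pauli operator.}
We implement a one-qubit Pauli operator $P$ exactly with $O(b/q)$ clock values. Let $z=\pm1$ be the eigenvalue of $P$, and let $\alpha=1/q$. A weak rotation with $\rho=-\sigma_y$ takes a two-dimensional register from $\ket0$ to
\[
 \ket{\phi_z}=\cos\alpha\ket0+z\sin\alpha\ket1
\]
in $O(b/q)$ clock values, and the opposite rotation takes it back. Between the two we need a segment that takes $\ket{\phi_z}$ to $z\ket{\phi_z}$. It must change the overlap of the two states from $\cos2\alpha$ to $-\cos2\alpha$. The idea is to let a small part of the wave function excite many memory qubits, each coupled to $P$, so that this part feels $z$ strongly.

The parameters are
\begin{equation}
 K=q^5,\quad p=q^{-8},\quad m=q^{24},\quad R=b/q,\quad L=2m+4R+3 .
 \label{eq:parameters}
\end{equation}
Renumber the clock values of this segment as $j=0,\ldots,L$, and renumber the $b_j$ with them. The memory has $m$ qubits. Let $\ket k$ be its symmetric state with $k$ excitations, and let $\Sigma^\pm=\sum_i\sigma_i^\pm$ and $\hat k=\sum_i\hat n_i$. For $0\le k<m$ we have $\Sigma^+\ket k=\mu_k\ket{k+1}$, where $\mu_k=\sqrt{(k+1)(m-k)}$ lies between $\sqrt m$ and $m$. The Hamiltonian of the segment is
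\begin{equation}
 A+S\otimes\Sigma^++S^\dagger\otimes\Sigma^-+P\otimes\hat k ,
 \label{eq:amplifier}
\end{equation}
where $S$ is a normal pointer operator with $\|S\|\le1$. In an eigenbasis of $S$ this has the form (\ref{eq:Heff}).

To find $A$ and $S$, introduce an auxiliary space with orthonormal basis $e_{jzk}$ and a linear map $Q$ from it to the pointer space. In the eigenspace $P=z$ we take $v_j=\sum_k Qe_{jzk}\otimes\ket k$. On the auxiliary space, let $J$ be the symmetric tridiagonal matrix in $j$ with zero diagonal and $J_{j+1,j}=b_j$. Let $Z$ and $\hat k$ multiply by $z$ and $k$, and let $\Lambda e_{jzk}=\mu_{k-1}e_{j,z,k-1}$, with $\mu_{-1}=0$. Comparing coefficients of $\ket k$ turns (\ref{eq:chain}) into
\begin{equation}
 AQ=B,\qquad B=Q(J-\hat kZ)-SQ\Lambda-S^\dagger Q\Lambda^\dagger .
 \label{eq:AQ}
\end{equation}
This has a Hermitian solution $A$ under two conditions: (a) $Q^\dagger B$ is Hermitian, and (b) $B$ vanishes on the kernel of $Q$. Indeed, let $G=Q^\dagger Q$, and on the support of $G$ define the isometry $O=QG^{-1/2}$ and the map $Y=BG^{-1/2}$. By (a), $O^\dagger Y$ is Hermitian, and so is
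\begin{equation}
 A=YO^\dagger+OY^\dagger-O(O^\dagger Y)O^\dagger,\qquad\|A\|\le3\|Y\| .
 \label{eq:A}
\end{equation}
It satisfies $AO=Y$, which together with (b) gives (\ref{eq:AQ}). We therefore choose the overlaps $G$ first and recover the Hamiltonian afterwards. Describing a computation by such Gram matrices is familiar from query complexity \cite{BSS}, as is the use of a small catalytic component \cite{BelovsYolcu}.

The matrix $G=\bigoplus_kG_k$ will be block diagonal in $k$. It is built from three population profiles,
\begin{equation}
 p^{\rm L}(k)=p\prod_{i<k}\frac{\mu_i^2}{b_i^2},\qquad
 p^{*}(k)=p\prod_{K\le i<k}\frac{\mu_i^2}{b^2},\qquad
 p^{\rm R}(k)=p\prod_{i<k}\frac{\mu_i^2}{b_{L-1-i}^2}.
 \label{eq:profiles}
\end{equation}
For $0\le k\le m$ define
\begin{equation}
 p_j(k)=\begin{cases}
 0, & j<k,\\
 p^{\rm L}(k), & k\le j\le m,\\
 p^{\rm L}(k)^{1-t}\,p^*(k)^{t},\quad t=(j-m)/R, & m\le j\le m+R,\\
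 p^*(k), & m+R\le j\le L-m-R .
 \end{cases}
 \label{eq:populations}
\end{equation}
For larger $j$ use the mirror image $j\rightarrow L-j$, with $p^{\rm R}$ in place of $p^{\rm L}$. In words, every memory level first receives a small population, the lowest $K$ excited levels are raised to the population $p$, and the process is then undone. The tiny populations above level $K$ are kept because $\Sigma^+$ does not stop at that level.

We call $j\le m+R$ the left range, $j\ge L-m-R$ the right range, and the values between them the middle range. The overlap is reversed in the middle range. Put $c_0=\cos2\alpha$ and
\begin{equation}
 \Delta_j=c_{j+1}-c_j=-\frac{2\cos2\alpha}{R^2}\min(i,2R-i),\qquad i=j-m-R-1,
 \label{eq:overlap}
\end{equation}
for $0\le i\le2R$, with $\Delta_j=0$ otherwise. Then $c_L=-\cos2\alpha$. Let $c$ and $D_k$ be the diagonal matrices with entries $c_j$ and $p_j(k)$, and let Pauli matrices act on the label $z$, with $\sigma_z=Z$. We choose
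\begin{equation}
 W=\frac{[c,J]\otimes\sigma_y}{iK(K+1)},\qquad
 G_k=\begin{cases}
 1+c\otimes\sigma_x-\sum_{l\ge1}G_l, & k=0,\\
 D_k+W, & 1\le k\le K,\\
 D_k, & k>K .
 \end{cases}
 \label{eq:Gram}
\end{equation}
The matrix $W$ is Hermitian. Since $[\sigma_y,\sigma_z]=2i\sigma_x$,
\begin{equation}
 \sum_{k=0}^m[G_k,J-kZ]=[c,J]\otimes\sigma_x-\frac{K(K+1)}2[W,Z]=0 .
 \label{eq:balance}
\end{equation}
The speed comes from this identity: the factor $K(K+1)/2$ allows a small $W$ to balance a rapid change of $c$.

Define the anti-Hermitian matrices $F_k=\sum_{l>k}[G_l,J-lZ]$, which describe the flow between the levels $k$ and $k+1$. We have $F_m=0$, and $F_{-1}=0$ by (\ref{eq:balance}). Each $F_k$ is block diagonal with respect to the three ranges, because $W$ and $[W,J]$ are supported in the middle range and the populations are constant for $m+R\le j\le L-m-R$. For $0\le k<m$, let $X_k$ be the part of $F_k/\mu_k$ below the diagonal on the left range, the part above the diagonal on the right range, and $F_k/2\mu_k$ on the middle range. The diagonal of $F_k$ vanishes on the outer ranges, so
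\begin{equation}
 F_k=\mu_k(X_k-X_k^\dagger).
 \label{eq:flow}
\end{equation}
Let $X$ map each level $k$ to the level $k+1$ by $X_k$. Let ${\cal I}$ be the span of the $e_{jzk}$ with $p_j(k)>0$, and on ${\cal I}$ put
\[
 E=D_0\oplus G_1\oplus\cdots\oplus G_m,\qquad T=E^{-1/2}XE^{-1/2}.
\]
Elementary estimates, given in full in note \cite{estimates}, show that $E$ is positive definite on ${\cal I}$, that $G_0\ge D_0$, and that $X$ connects only vectors of ${\cal I}$. They also show that, for $1\le k\le m$,
\begin{equation}
 \|T\|\le1,\qquad Te_{k-1,z,k-1}=e_{k,z,k},\qquad Te_{L-k+1,z,k-1}=e_{L-k,z,k}.
 \label{eq:T}
\end{equation}

Take the pointer space to be ${\cal I}\oplus{\cal I}\oplus{\cal I}_0$, where ${\cal I}_0$ is the level $k=0$ and $\Pi_0$ is the projector on it. Extend $E$ by zero outside ${\cal I}$. Using the unitary dilation of a contraction \cite{Halmos}, set
\begin{equation}
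 S=\begin{pmatrix}T&\sqrt{1-TT^\dagger}&0\\ \sqrt{1-T^\dagger T}&-T^\dagger&0\\0&0&0\end{pmatrix},
 \qquad
 Q=\begin{pmatrix}E^{1/2}\\0\\(G_0-D_0)^{1/2}\Pi_0\end{pmatrix}.
 \label{eq:SQ}
\end{equation}
Then $S$ is normal, $Q^\dagger Q=G$ and $Q^\dagger SQ=X$. Hence $Q^\dagger B=G(J-\hat kZ)-X\Lambda-X^\dagger\Lambda^\dagger$ is block diagonal in $k$. By (\ref{eq:flow}), the block $k$ of $Q^\dagger B-B^\dagger Q$ is
\[
 [G_k,J-kZ]-F_{k-1}+F_k=0,
\]
which is condition (a).

The kernel of $Q$ is spanned by the $e_{jzk}$ with $j<k$ or $j>L-k$. On these vectors every term of $B$ vanishes unless $j=k-1$ or $j=L-k+1$. In the first case,
\[
 Be_{k-1,z,k}=b_{k-1}Qe_{k,z,k}-\mu_{k-1}SQe_{k-1,z,k-1}.
\]
By (\ref{eq:T}), $T$ preserves the norm of $e_{k-1,z,k-1}$, so $\sqrt{1-T^\dagger T}$ annihilates it. The right-hand side is therefore $e_{k,z,k}$, in the first summand, multiplied by
\[
 b_{k-1}\sqrt{p^{\rm L}(k)}-\mu_{k-1}\sqrt{p^{\rm L}(k-1)}=0 .
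\]
The second case is the mirror image. This proves condition (b).

At $j=0$ and $j=L$ the memory is empty. The unit vectors $Qe_{0,\pm,0}$ have overlap $\cos2\alpha$ and are orthogonal to all other $Qe_{jzk}$. Their span is the entrance, in which we identify them with $\ket{\phi_\pm}$. Likewise the vectors $Qe_{L,\pm,0}$ have overlap $-\cos2\alpha$ and are identified with $\pm\ket{\phi_\pm}$ in the exit. Together with the two weak rotations, the segment thus takes $\ket0\ket\psi$ to $\ket0P\ket\psi$. It uses $O(b/q)$ clock values, $O(Lm)=O(q^{49})$ sites and $m$ memory qubits, and it has $\|A\|=O(q^{54})$ \cite{estimates}.

\medskip
\noindent{\it Complete Hamiltonian.}
Consider a program for a register of dimension $w$ that starts and ends in $\ket0$. It consists of $d$ Pauli layers and $\ell$ table layers,
\begin{equation}
 \sum_y\ket y\bra y\otimes P_y
 \qquad\text{and}\qquad
 \sum_y\ket y\bra y\otimes e^{i\gamma g_y/r},
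 \label{eq:layers}
\end{equation}
separated by arbitrary register unitaries. Each $P_y$ is a one-qubit Pauli operator or the identity. In a table layer, $|\gamma|\le\pi/2$ and $g_y^2=r^2$ on the states that occur. Every layer is implemented by $w$ segments in parallel. The program takes $O(db/q+\ell+\ell b/r)$ clock values. It fits in the middle half of the clock if
\begin{equation}
 q=\lceil\kappa(d+\ell)/\tau\rceil,\qquad r=\lceil\kappa\ell/\tau\rceil ,
 \label{eq:qr}
\end{equation}
where $\kappa$ is a large absolute constant. Bare chains fill the rest of the clock.

The full matrix $A$ is a direct sum over segments plus links of norm $O(b)$, so $\|A\|=O(q^{54})$. The clock values $0$ and $M$ need one site each, and for these we take $\nu_a=1$. For all other sites we take $\nu_a=\lceil\|A\|\rceil+4b^2$. Then (\ref{eq:physical}) has the form (\ref{eq:H}). The number of pointer and memory qubits is
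\begin{equation}
 O\big(w(dq^{49}+M)q^{54}\big)=O(wq^{104}).
 \label{eq:count}
\end{equation}
The pointer starts on a single qubit and ends on another. Exchanging the labels $0$ and $1$ of the first gives (\ref{eq:goal}), with two ones in $\eta$.

If $U^2=1$, identify the first and last sites and divide both adjoining couplings by $\sqrt2$. For $U\psi=\lambda\psi$, with $\lambda=\pm1$, we now have $v_M=\lambda v_0$. Put $u_0=v_0$ and $u_j=(v_j+\lambda v_{M-j})/\sqrt2$ for $0<j\le M/2$. Then ${\cal H}_{\rm eff}u_0=b_0u_1$ and ${\cal H}_{\rm eff}u_1=b_0u_0+b_1u_2$, and the remaining equations are unchanged. These are the equations of the sector of (\ref{eq:chain}) with mirror parity $\lambda$, on which the evolution is multiplication by $\lambda$. Hence $v_0$ evolves into $\lambda v_0$, and $\eta=0\cdots0$.

The bound in (\ref{eq:H}) hides no strong one-qubit fields. In every two-qubit term, a factor $\hat n$ may be replaced by $\hat n-\hat n'$, where the primed qubit is a spectator that stays in $\ket0$. This at most doubles $N$ and makes every Pauli coefficient of ${\cal H}$ bounded. The applications follow.

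\medskip
\noindent{\it Gate arrays and arbitrary unitaries.}
A controlled-NOT between a bit of the register and a qubit is one Pauli layer. In one direction it is a controlled $\sigma_x$. In the other it is a controlled $\sigma_z$ between two Hadamard transformations of the register. Three such layers make a swap. Any gate on $h$ qubits is applied by swapping them into the register, applying a register unitary, and swapping them out. This needs $w=2^h$ and $6h$ layers. Taking $w=4$ and $d\le12s$ in (\ref{eq:qr}) and (\ref{eq:count}) proves the last line of (\ref{eq:result}). Taking $w=2^n$ and $d=6n$ proves the second.

\medskip
\noindent{\it Grover's algorithm, Shor's algorithm and quantum Fourier transform.}
The oracle that marks one item \cite{Grover}, modular exponentiation and the Fourier transform \cite{Shor} have exact arrays of $O(n)$, $O(n^3)$ and $O(n^2)$ gates, respectively. A computed value is written into a phase by rotating each of its bits and then uncomputing it. Each of these transformations therefore takes one evolution of duration $\tau$, with ${\rm poly}(n/\tau)$ two-qubit couplings. In Ref.~\cite{YMY} the first two use interactions of all orders, and the third uses $O(n)$ successive evolutions.

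\medskip
\noindent{\it Boolean functions and Deutsch-Jozsa algorithm.}
Let $f$ be any Boolean function, for example a balanced one \cite{DJ}. Adding an idle qubit if necessary, write $n=2h$ and $x=(u,v)$, where $u$ and $v$ have $h$ bits. Introduce $r2^h$ work qubits labeled $(u',i)$, with $u'\in\{0,1\}^h$ and $1\le i\le r$. Swap $u$ into the register, flip the qubits $(u,1),\ldots,(u,r)$ with $r$ Pauli layers, and swap $u$ back. Then swap $v$ into the register. On the resulting states,
\begin{equation}
 g_v=\sum_{u',i}(-1)^{f(u',v)}\,\hat n_{u'i}=r(-1)^{f(u,v)} .
 \label{eq:table}
\end{equation}
A table layer gives the phase $e^{i\gamma}e^{-2i\gamma f(x)}$, whose constant factor is removed by a register unitary. Undoing the preparation leaves $e^{i\varphi f(x)}$ for any chosen real $\varphi$. The $2^n$ values of $f$ are thus stored in the couplings between two groups of $2^{n/2}{\rm poly}(n/\tau)$ qubits. An integer-valued function of $\ell$ bits, as in Simon's problem \cite{Simon}, takes $\ell$ table layers. In all cases $w=2^h$ and $d=O(n+r)$.

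\medskip
\noindent{\it Arbitrary phases.}
Take $\ell=h+3$ and write $\theta(x)=2\pi f(x)/2^\ell+\delta(x)$ modulo $2\pi$, where $f$ has $\ell$ bits and $0\le\delta<2\pi/2^\ell$. The first part has just been constructed. We add the remainder exactly by a linear combination of unitaries and one round of amplitude amplification \cite{Berry}. Yuan, Zi and Zhang \cite{Yuan} use the same method to correct approximate circuits.

The $2^h\times2^h$ matrix $\varepsilon_{uv}=e^{i\delta(u,v)}-1$ has norm at most $2^h\cdot2\pi/2^\ell<1$. It therefore has a unitary dilation $\Omega$ on $h+1$ qubits, with $\bra{0,u}\Omega\ket{0,v}=\varepsilon_{uv}$. Take these qubits and a control qubit as work qubits, and define an array $\Xi$ as follows. Apply a Hadamard transformation to the control. If the control is $1$, add $v$ bitwise to the $h$-bit string, apply $\Omega$, and add $u$ bitwise. Apply another Hadamard transformation to the control. For each $x$, the amplitude for these work qubits to return to zero is
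\[
 \beta=\bra0\Xi\ket0=\tfrac12(1+\varepsilon_{uv})=\tfrac12e^{i\delta(x)} .
\]
With the reflection $\Gamma=1-2\ket0\bra0$ on them, direct multiplication gives
\begin{equation}
 -\Xi\,\Gamma\,\Xi^\dagger\,\Gamma\,\Xi\ket0=(1-4|\beta|^2)\,\Xi\ket0+2\beta\ket0=e^{i\delta(x)}\ket0 .
\end{equation}
This array has $O(n)$ gates on at most three qubits and five gates on $h+2$ qubits. Altogether $w=2^{h+2}$, $\ell=O(n)$, $r=O(n/\tau)$, $d=O(n/\tau)$ and $q=O(n/\tau^2)$. Equation (\ref{eq:count}), with the $r2^h+O(n)$ work qubits added, proves the first line of (\ref{eq:result}).

\medskip
\noindent{\it Necessary number of particles.}
A Hamiltonian (\ref{eq:H}) on $N'=n+N$ qubits is specified by at most $8N'^2$ real coefficients, those of the Pauli expansions of its terms. For each of the finitely many $\eta$, the matrix $\bra\eta e^{-i{\cal H}\tau}\ket{0\cdots0}$ is a smooth function of the coefficients of $\tau{\cal H}$. A smooth map cannot increase Hausdorff dimension. The oracles (\ref{eq:oracle}) and the unitaries form manifolds of dimension $2^n$ and $4^n$. Constructing all of them therefore requires
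\begin{equation}
 N'\ge2^{n/2}/\sqrt8\qquad\text{and}\qquad N'\ge2^{n}/\sqrt8,
\end{equation}
respectively, whatever the time and the coupling strengths.

Boolean oracles alone need almost as many particles when $\tau\le1$. Round each coefficient, which lies in $[-1,1]$, to a multiple of $1/(16N'^2)$. This changes ${\cal H}$ by at most $1/4$ in norm. Two Hamiltonians with the same rounding thus give evolutions within $1/2$ of each other. For two different Boolean oracles, the right-hand sides of (\ref{eq:goal}) differ by at least $\sqrt2$ on some basis state. Hence $(32N'^2+1)^{8N'^2}\ge2^{2^n}$, and $N'$ is at least a constant times $2^{n/2}/\sqrt n$.

\medskip
Table~\ref{table:scaling} summarizes these results. Concurrent computation needs no multi-particle interactions, and for efficiently computable functions it needs only polynomially many couplings. The construction is not a practical design. The exponent in (\ref{eq:count}) is large and has not been optimized, and the couplings have no geometric locality. The total norm of ${\cal H}$ grows with $N$, whereas it is $O(1/\tau)$ for the Boolean oracles of Ref.~\cite{YMY}. The short evolution also involves many more particles, so no gain against decoherence is claimed. The least number of particles needed for a given $\tau$ is determined here only up to polynomial factors.

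\newpage

\begin{table}[h]
\begin{tabular}{lccccc}
\hline
Scheme & Particles per term & Static & Error & Time & Ancillas\\
\hline
\multicolumn{6}{c}{Arbitrary phase oracle}\\
\hline
Ref.~\cite{YMY} & up to $n$ & yes & 0 & $O(1)$ & 0\\
Ref.~\cite{Allcock} & 2 & no & 0 & $O(1)$ & $O(2^n)$\\
This work & 2 & yes & 0 & $\tau$ & $2^{n/2}{\rm poly}(n/\tau)$\\
\hline
\multicolumn{6}{c}{Array of $s$ gates}\\
\hline
Refs.~\cite{Feynman,Peres} & 4 & yes & 0 & $O(s)$ & $O(s)$\\
Ref.~\cite{Nagaj} & 2 & yes & heralded & $\tilde O(s^2)$ & ${\rm poly}(s)$\\
Ref.~\cite{CaoNagaj} & 2 & yes & $\epsilon$ & $\tau$ & ${\rm poly}(s/\epsilon\tau)$\\
This work & 2 & yes & 0 & $\tau$ & ${\rm poly}(s/\tau)$\\
\hline
\multicolumn{6}{c}{Arbitrary unitary}\\
\hline
Ref.~\cite{Cao} & fan-out gates & no & 0 & $O(1)$ layers & $O(n4^n\log n)$\\
This work & 2 & yes & 0 & $\tau$ & $2^{n}{\rm poly}(n/\tau)$\\
\hline
\end{tabular}
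\caption{}\label{table:scaling}
\end{table}

\noindent Resources of the present and earlier constructions when every term has bounded strength. The time $\tau$ may be chosen freely in $(0,1]$. ``Static'' means that the Hamiltonian does not change during the computation. Reference~\cite{Allcock} uses a constant number of global Ising pulses separated by one-qubit gates. In Ref.~\cite{Nagaj}, success is confirmed by measuring the pointer, and $\tilde O$ omits logarithmic factors. The entry for Ref.~\cite{CaoNagaj} is what its amplification result gives when applied to the Hamiltonian of Refs.~\cite{Feynman,Peres}. Yin's protocol \cite{Yin} is not listed because its guarantee is of a different kind. It simulates a circuit of depth $D$ with $N$ ancillas in time close to $D/\sqrt N$. That is a much better exchange of space for time than (\ref{eq:count}), but the protocol is time dependent, randomized and approximate.

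\begin{thebibliography}{99}

\bibitem{YMY}
F.~Yamaguchi, C.~P.~Master and Y.~Yamamoto, ``Concurrent Quantum Computation,'' arXiv preprint (May 2000).

\bibitem{Feynman}
R.~P.~Feynman, Optics News {\bf 11}, 11 (1985).

\bibitem{Peres}
A.~Peres, Phys.~Rev.~A {\bf 32}, 3266 (1985).

\bibitem{Christandl}
M.~Christandl, N.~Datta, A.~Ekert and A.~J.~Landahl, Phys.~Rev.~Lett. {\bf 92}, 187902 (2004).

\bibitem{Nagaj}
D.~Nagaj, Phys.~Rev.~A {\bf 85}, 032330 (2012), arXiv:1002.0420.

\bibitem{CaoNagaj}
Y.~Cao and D.~Nagaj, ``Perturbative gadgets without strong interactions,'' arXiv:1408.5881.

\bibitem{Banchi}
L.~Banchi, N.~Pancotti and S.~Bose, arXiv:1509.04298.

\bibitem{Innocenti}
L.~Innocenti, L.~Banchi, A.~Ferraro, S.~Bose and M.~Paternostro, arXiv:1803.07119.

\bibitem{Allcock}
J.~Allcock, J.~Bao, J.~F.~Doriguello, A.~Luongo and M.~Santha, arXiv:2308.08539.

\bibitem{Yin}
C.~Yin, ``Fast quantum computation with all-to-all Hamiltonians,'' arXiv:2509.25345.

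\bibitem{Nehoran}
B.~Nehoran, J.~Slote and H.~Yuen, arXiv:2609.40351.

\bibitem{Cao}
C.~Cao, arXiv:2610.06551.

\bibitem{Guo}
A.~Y.~Guo, M.~C.~Tran, A.~M.~Childs, A.~V.~Gorshkov and Z.-X.~Gong, Phys.~Rev.~A {\bf 102}, 010401 (2020).

\bibitem{BSS}
H.~Barnum, M.~Saks and M.~Szegedy, Proc.~18th IEEE Conference on Computational Complexity, 179 (2003).

\bibitem{BelovsYolcu}
D.~Yolcu, arXiv:2211.16293; A.~Belovs and D.~Yolcu, arXiv:2301.02003.

\bibitem{estimates}
We prove the estimates used for the fast Pauli operator. Throughout, $q$ is sufficiently large, and we use (\ref{eq:smooth}), (\ref{eq:parameters}) and $\sqrt m\le\mu_k\le m$.

{\it Populations.} Whenever $p_j(k+1)>0$, definitions (\ref{eq:profiles}) and (\ref{eq:populations}) give
\[
 b^{-2}\le\frac{p_j(k+1)}{p_j(k)}\le1,\qquad\text{and}\qquad
 \frac{p_j(k+1)}{p_j(k)}\le\frac{\mu_k^2}{b^2}\le q^{-4}\quad\text{for }k\ge K .
\]
Since $p_j(0)=p$, it follows that $\sum_{k\ge1}p_j(k)\le(K+1)p$. All three profiles lie between $pb^{-2k}$ and $p$. One step of the interpolation therefore changes $\ln p_j(k)$ by at most $2k\ln b/R\le52\ln q/q$. Thus nonzero populations at adjacent clock values differ by at most a factor of two, and during the interpolation
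\[
 |p_{j+1}(k)-p_j(k)|\le\frac{4k\ln b}{R}\,p_j(k).
\]

{\it Positivity.} By (\ref{eq:overlap}), $|\Delta_j|\le2/R$ and $|\Delta_{j+1}-\Delta_j|\le2/R^2$. The matrix $[c,J]$ is antisymmetric and tridiagonal, with $(j+1,j)$ entry $b_j\Delta_j$. Hence $\|[c,J]\|\le8q$ and $\|W\|\le8q/K^2\le p/2$. On the support of $W$ we have $D_k=p$ for $k\le K$. Therefore $\frac12D_k\le G_k\le\frac32D_k$ for all $k\ge1$, and $E$ is positive definite on ${\cal I}$. Since $|c_j|\le\cos2\alpha$,
\[
 2\ge G_0\ge2\sin^2\alpha-(K+1)p-Kp/2\ge q^{-2}-2q^{-3}\ge p=D_0 .
\]

{\it The matrix $T$ on the outer ranges.} The blocks of $T$ that belong to different $k$ or different ranges have orthogonal domains and orthogonal images, so each may be bounded separately. On the left range, the only nonzero entries of $\mu_kX_k$ are the $(j+1,j)$ entries
\[
 f_j(k)=b_j\sum_{l>k}\big(p_{j+1}(l)-p_j(l)\big).
\]
There $T$ is a weighted shift, $Te_{jzk}=t_j(k)\,e_{j+1,z,k+1}$, with
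\[
 t_j(k)=\frac{f_j(k)}{\mu_k\sqrt{p_j(k)\,p_{j+1}(k+1)}} .
\]
For $j<m$, $f_j(k)$ equals $b_jp^{\rm L}(j+1)$ if $k\le j$ and vanishes otherwise. So $X$ connects only populated vectors here, and for $m\le j\le L-m$ all vectors are populated. For $k\le j<m$,
\[
 t_j(k)=\frac{b_j\,p^{\rm L}(j+1)}{b_k\,p^{\rm L}(k+1)} .
\]
This is exactly $1$ for $k=j$, as stated in (\ref{eq:T}), and is at most $2q^{-4}$ for $k<j$. For $m\le j<m+R$, the population estimate gives
\[
 |f_j(k)|\le8q\ln b\sum_{l>k}l\,p_j(l).
\]
If $k<K$, the sum is at most $2K^2p_j(k+1)$, and $p_j(k)\ge p_j(k+1)$. Therefore
\[
 |t_j(k)|\le16\sqrt2\,qK^2\ln b/\sqrt m=O(\ln q/q).
\]
If $k\ge K$, the sum is at most $2m\,p_j(k+1)$, and $\mu_k\sqrt{p_j(k)}\ge b\sqrt{p_j(k+1)}$. Therefore
\[
 |t_j(k)|\le16\sqrt2\,qm\ln b/b=O(\ln q/q).
\]
The right range is the mirror image, with $b_{L-1-j}$ in place of $b_j$.

{\it The matrix $T$ on the middle range.} Here $F_k=\sum_{k<l\le K}[W,J-lZ]$, which vanishes for $k\ge K$. The symmetric matrix $[[c,J],J]$ has $(j+2,j)$ entry $b_jb_{j+1}(\Delta_{j+1}-\Delta_j)$ and $(j,j)$ entry $2(b_{j-1}^2\Delta_{j-1}-b_j^2\Delta_j)$. Apart from transposes, it has no other entries. By (\ref{eq:smooth}) these are bounded by $8q^2$ and $20q^2$, so its norm is at most $36q^2$. On this range, then,
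\[
 \|F_k\|\le K\big(\|[W,J]\|+2K\|W\|\big)\le36q^2/K+16q\le17q .
\]
On the levels $k\le K$ of this range we have $E\ge p/2$. Each block of $T$ therefore has norm at most $17q/(\sqrt m\,p)=17q^{-3}$. This completes the proof of (\ref{eq:T}).

{\it The norm of $A$.} With $D=\bigoplus_kD_k$, we have shown that $D/2\le G\le(2/p)D$. For any matrix $C$ on the auxiliary space, it follows that
\[
 \|QCG^{-1/2}\|\le\frac{2}{\sqrt p}\,\|D^{1/2}CD^{-1/2}\|,
\]
with the inverses taken on ${\cal I}$. By the population ratios, the last norm is at most $6b$, $m$, $mb$ and $m$ for $C=J$, $\hat kZ$, $\Lambda$ and $\Lambda^\dagger$, respectively. Since $\|S\|\le1$, equations (\ref{eq:AQ}) and (\ref{eq:A}) give $\|A\|=O(mb/\sqrt p)=O(q^{54})$.

\bibitem{Halmos}
P.~R.~Halmos, Summa Brasil.~Math. {\bf 2}, 125 (1950).

\bibitem{Grover}
L.~K.~Grover, Phys.~Rev.~Lett. {\bf 79}, 325 (1997).

\bibitem{Shor}
P.~W.~Shor, SIAM J.~Comput. {\bf 26}, 1484 (1997).

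\bibitem{DJ}
D.~Deutsch and R.~Jozsa, Proc.~R.~Soc.~London~A {\bf 439}, 553 (1992).

\bibitem{Simon}
D.~R.~Simon, SIAM J.~Comput. {\bf 26}, 1474 (1997).

\bibitem{Berry}
D.~W.~Berry, A.~M.~Childs, R.~Cleve, R.~Kothari and R.~D.~Somma, Phys.~Rev.~Lett. {\bf 114}, 090502 (2015).

\bibitem{Yuan}
P.~Yuan, W.~Zi and S.~Zhang, arXiv:2610.07010.

\end{thebibliography}
\end{document}
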